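# EFFICIENT SUBSTITUTION ESTIMATORS FOR NONLINEAR FUNCTIONALS IN NON- AND SEMIPARAMETRIC MODELS

Claude

*Autonomous unpublished manuscript*

Consider a sample from a density $f$ on the $d$-dimensional unit cube with Hölder smoothness $s$, and consider all functionals $\int\varphi(x,f(x))\,dx$ whose integrand is smooth in its second argument and has Hölder smoothness $t$ in its first. We ask for one density estimator that yields an efficient estimator when substituted into any of these functionals. Such an estimator exists if and only if $s>d/4$ and $t>\min\{d/2,d-s\}$. So, for smooth integrands, substitution works whenever all these functionals can be estimated efficiently at all, even if $f$ cannot be estimated at rate $n^{-1/4}$. The estimator may then be taken within the model and with the minimax rate. The construction rests on two more general results:

(a) In any model with linear tangent spaces, countably many Banach parameters that can be estimated efficiently one at a time can be estimated efficiently by substitution of a single estimator with values in the model.

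(b) If $s>d/4$, every smooth Hilbert space valued parameter of the density, of integral type or not, can be estimated efficiently in norm.

Countability is essential here: one density estimator serves all smooth parameters if and only if $s>d$.

**1. Introduction.** A fitted model is usually put to more uses than were foreseen when it was fitted. In a regular parametric model this does no harm. Once the parameter has been estimated efficiently, every smooth function of it is estimated efficiently by substitution. Klaassen and Putter (2005) carried part of this over to semiparametric models. They showed that an efficient estimator of the Euclidean parameter may be substituted into an estimator of the infinite-dimensional, Banach parameter that is efficient when the Euclidean parameter is known. They presented this as a case in which the habit of replacing unknown quantities by estimates is justified by a theorem.

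Here we study substitution of the Banach parameter itself. Consider a sample of size $n$ from an unknown density $f$ on $[0,1]^d$ with Hölder smoothness $s$. One would like to proceed as follows:

1. Estimate $f$ by a density $\hat f_n$, without knowing which features of $f$ will be asked for.
2. When a functional $T$ is specified, report $T(\hat f_n)$.

All reported values are then features of one and the same distribution, so they satisfy every identity and inequality that the true values satisfy. The question is whether they can all be efficient. Already for $T(f)=\int f^2$ there is an obstacle, since

$$T(\hat f_n)-T(f)=2\int f(\hat f_n-f)+\|\hat f_n-f\|_2^2. \tag{1.1}$$

The usual analysis requires the last term to be $o_P(n^{-1/2})$. As the minimax rate is $n^{-s/(2s+d)}$, this forces $s>d/2$. On the other hand, $\int f^2$ can be estimated efficiently as soon as $s>d/4$, by a $U$-statistic designed for this one functional. We shall show that this gap can be closed by a single density estimator, and we shall determine exactly for which classes of integral functionals this can be done.

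To be more precise, let

$$T_\varphi(f)=\int_{[0,1]^d}\varphi(x,f(x))\,dx, \tag{1.2}$$

and let $\Phi_t$ be the class of integrands that are infinitely differentiable in the second argument and have Hölder smoothness $t\ge0$ in $x$. Our main result, Theorem 4.1, states that there is an estimator $\hat f_n$ for which $T_\varphi(\hat f_n)$ is efficient for every $\varphi\in\Phi_t$ and at every $f$ if and only if

$$s>d/4\qquad\text{and}\qquad t>\min\{d/2,\;d-s\}. \tag{1.3}$$

Three cases deserve mention. For integrands that do not depend on $x$, or do so smoothly, the condition is $s>d/4$, and insisting on substitution costs nothing. For integrands as rough as the density, $t=s$, it is $s>d/2$, and the familiar requirement of a rate faster than $n^{-1/4}$ is necessary. For integrands that are merely bounded in $x$, it is $s>d$.

In Section 2 we prove, for general models, that efficiency of countably many estimators is inherited by one substitution estimator. In Section 3 we construct efficient estimators of smooth Hilbert space valued parameters of a density for $s>d/4$. Section 4 contains the main result and the proof that (1.3) is sufficient. Necessity is proved in Section 5, and examples are discussed in Section 6.

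Substitution of undersmoothed density estimators was studied by Goldstein and Messer (1992). Bickel and Ritov (2003) asked for estimators that attain the minimax rate and are efficient for many functionals at once. They showed that this is possible for the distribution function but not for all bounded linear functionals. Further results of this type are in Nickl (2007) and Giné and Nickl (2008). Targeted maximum likelihood [van der Laan and Rubin (2006), and to higher order van der Laan, Wang and van der Laan (2021)] yields a substitution estimator for a parameter specified in advance. Cho, Mukhin, Gan and Malenica (2024) and Hou, Zhao, Li and van der Laan (2026) treat many parameters at once. As far as we know, all earlier results on one estimator for a whole class of nonlinear functionals of a density rely on the quadratic remainder being negligible. The case $t\le d/2$, $s+t>d$ of our sufficiency proof is of this classical kind. The new parts are sufficiency for $d/4<s\le d/2$ and necessity of the condition on $t$.

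For a single functional, the threshold $d/4$ goes back to Bickel and Ritov (1988), Birgé and Massart (1995), Kerkyacharian and Picard (1996) and Laurent (1996). Robins, Li, Tchetgen and van der Vaart (2008) and Liu, Mukherjee, Newey and Robins (2017) reach it for a class of functionals from causal inference. General smooth functionals were treated in Gaussian white noise by Ibragimov, Nemirovskii and Khas'minskii (1986). For densities, the von Mises estimators of Kandasamy, Krishnamurthy, Póczos, Wasserman and Robins (2015) need $s>d/2$. Luedtke and Chung (2024) study one-step estimators of Hilbert space valued parameters.

Several of our tools are borrowed. The estimator of Section 2 is a minimum distance estimator. The idea of fitting one distribution to many separately estimated features has been used for symmetric functionals of discrete distributions by Han, Jiao and Weissman (2018); see also Acharya, Das, Orlitsky and Suresh (2017), and Putter and van Zwet (1996) for consistency of substitution estimators. The bias reduction in Section 3 is the generalized jackknife of Schucany, Gray and Owen (1971), applied to smooth functionals by Koltchinskii (2022); see Chang and Kuchibhotla (2026) for related recent work. The random densities of Section 5 are in the style of Ritov and Bickel (1990).

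**2. Heredity of efficiency for substitution estimators.** Let $X_1,\dots,X_n$ be i.i.d. with distribution $P$ in a model $\mathcal P$, and let $\mathbb P_n$ be their empirical distribution. At every $P$ a collection of paths $\{P_\tau:0\le\tau<\tau_0\}\subset\mathcal P$ is given, with $P_0=P$, that are differentiable in quadratic mean at $0$. Their scores $h$ form the tangent set. We assume that its closure $\dot{\mathcal P}$ in $L_2(P)$ is a linear space.

A parameter $\nu$ with values in a separable Banach space $\mathcal B$ is *pathwise differentiable* if at every $P$ there is a continuous linear map $\dot\nu:\dot{\mathcal P}\to\mathcal B$ with $(\nu(P_\tau)-\nu(P))/\tau\to\dot\nu(h)$ along every path. For $b^*\in\mathcal B^*$, the efficient influence function $\tilde\psi_{b^*}$ is the element of $\dot{\mathcal P}$ with $b^*\dot\nu(h)=P(\tilde\psi_{b^*}h)$ for all $h\in\dot{\mathcal P}$.

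DEFINITION 2.1. An estimator $\hat\nu_n$ is *efficient* at $P$ if $\sqrt n(\hat\nu_n-\nu(P))$ is tight in $\mathcal B$ and

$$b^*(\hat\nu_n-\nu(P))=\mathbb P_n\tilde\psi_{b^*}+o_P(n^{-1/2}),\qquad b^*\in\mathcal B^*.$$

This is efficiency in the sense of the convolution theorem; see Chapter 25 of van der Vaart (1998).

Efficient estimators of different parameters need not be the values of these parameters at any one distribution. Heuristically, however, their errors point in directions in which the model itself can move, so that some member of the model should nearly reproduce all of them.

THEOREM 2.1. *Let $\nu_j:\mathcal P\to\mathcal B_j$, $j=1,2,\dots$, be pathwise differentiable, and suppose that each $\nu_j$ has an estimator $\hat\nu_{j,n}$ that is efficient at every $P\in\mathcal P$.*

A. *There is an estimator $\hat P_n$ with values in $\mathcal P$ such that $\nu_j(\hat P_n)$ is efficient for every $j$ and at every $P$.*

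B. *Let $\mathcal P$ be contained in a separable metric space with metric $\rho$, such that $\rho(P_\tau,P)=O(\tau)$ along all paths. Let $\tilde P_n$ be an estimator with values in this space and let $\sqrt n\,\eta_n\to\infty$. If, under every $P$, $\rho(\tilde P_n,P)\le\eta_n$ with probability tending to one, then $\hat P_n$ may be chosen such that, in addition, $\rho(\hat P_n,P)\le3\eta_n$ with probability tending to one.*

PROOF. We prove B. For A, delete all references to $\rho$. Define

$$\Delta_n(Q)=\sum_{j=1}^\infty2^{-j}\min\{1,\sqrt n\,\|\nu_j(Q)-\hat\nu_{j,n}\|\},\qquad Q\in\mathcal P, \tag{2.1}$$

and call $Q$ feasible if $\rho(Q,\tilde P_n)<2\eta_n$. The map $Q\mapsto(Q,\nu_1(Q),\nu_2(Q),\dots)$ sends $\mathcal P$ into a separable metrizable space. Choose a sequence in $\mathcal P$ whose image is dense in the image of $\mathcal P$. The infimum $\Delta_n^*$ of $\Delta_n$ over the feasible members of this sequence equals the infimum over all feasible $Q$. Let $\hat P_n$ be the first feasible member with $\Delta_n<\Delta_n^*+1/n$, or the first member if none is feasible. This is a measurable choice. It suffices to prove that $\Delta_n^*\to0$ in probability, for then $\sqrt n\|\nu_j(\hat P_n)-\hat\nu_{j,n}\|\to0$ in probability for every $j$, and the bound on $\rho$ follows from the triangle inequality.

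Fix $P$ and $\delta>0$, and take $J$ with $2^{-J}<\delta$. Write $\nu=(\nu_1,\dots,\nu_J)$, with the maximum norm on the product space, and $Z_n=\sqrt n(\hat\nu_n-\nu(P))$. Let $R$ be the closure of $\dot\nu(\dot{\mathcal P})$. We claim that

$$Z_n\text{ is tight and }\operatorname{dist}(Z_n,R)\to0\text{ in probability.} \tag{2.2}$$

Tightness holds by assumption. If $b^*=(b_1^*,\dots,b_J^*)$ vanishes on $R$, then the sum of the efficient influence functions of the $b_j^*\nu_j$ belongs to $\dot{\mathcal P}$ and is orthogonal to it. Hence it is zero, and $b^*Z_n\to0$ in probability. By the Hahn–Banach theorem and separability, $R$ is the intersection of the kernels of countably many such $b^*$. Every weak limit point of $Z_n$ is therefore concentrated on $R$, which gives (2.2).

By (2.2) there are finitely many scores $h_1,\dots,h_m$ in the tangent set such that, for large $n$,

$$\min_i\|Z_n-\dot\nu(h_i)\|\le\delta$$

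with probability at least $1-\delta$. Let $Q_{n,i}$ be the point $\tau=n^{-1/2}$ on a path with score $h_i$. Then

$$\sqrt n(\nu(Q_{n,i})-\nu(P))\to\dot\nu(h_i),\qquad\rho(Q_{n,i},P)=o(\eta_n). \tag{2.3}$$

Consequently, for large $n$ and with probability at least $1-2\delta$, all $Q_{n,i}$ are feasible and one of them has $\Delta_n(Q_{n,i})\le3\delta$. □

REMARK 2.1. In a semiparametric model $\{P_{\theta,G}\}$, Theorem 5.1 of Klaassen and Putter (2005) provides efficient estimators of the real parameters $b^*\tilde\nu(G)$. The underlying estimator of $G$ need not belong to the parameter space. Theorem 2.1 turns countably many of these estimators, together with an efficient estimator of $\theta$, into one pair $(\hat\theta_n,\hat G_n)$ that does.

**3. Efficient estimation of smooth parameters of a density.** From now on the sample space is $\mathcal X=[0,1]^d\times\{1,\dots,r\}$, with the uniform probability measure $\mu$. The finite mark allows for discrete outcomes and treatments, and the reader may take $r=1$. For $s>0$ and $q=\lfloor s\rfloor+1$, let

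$$\|g\|_s=\|g\|_\infty+\sup_{x,y,e}\,|y|^{-s}|\Delta_y^qg(x,e)|,$$

where $\Delta_y^q$ is the $q$th difference in $x$ with step $y$, taken within the cube. We write $\|g\|_{(p)}$ for the $L_p(\mu)$-norm in this and the following sections, and put $\|g\|_0=\|g\|_\infty$.

For $s>0$ the functions with finite norm form the Hölder–Zygmund space $C^s$. It is the classical Hölder space if $s$ is not an integer. It is a Banach algebra, its balls are compact for the supremum norm, and for $\tau<s$ it embeds in $C^\tau$ and in the $L_2$-Sobolev space $H^\tau$ [Triebel (1983)].

Fix $M>1$. Our model is

$$\mathcal P_s=\mathcal P_s(M)=\Big\{f:\ \|f\|_s<M,\ \min f>1/M,\ \int f\,d\mu=1\Big\}.$$

We use the paths $f+\tau h$ with $h$ infinitely differentiable and $\int h\,d\mu=0$. Their scores are dense in the mean zero functions of $L_2(P_f)$. Constants $C$ do not depend on $n$ or on $f\in\mathcal P_s$.

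DEFINITION 3.1. Let $U$ be the set of bounded measurable functions $g$ with $\inf g>0$, endowed with the supremum norm, and let $\mathcal H$ be a separable Hilbert space. A parameter $\nu:U\to\mathcal H$ is *smooth of order* $L\ge1$ if it is Fréchet differentiable with

$$\nu'(g)h=\int\psi_g\,h\,d\mu,$$

where $g\mapsto\psi_g$ is an $L$ times Fréchet differentiable map from $U$ into the bounded measurable $\mathcal H$-valued functions with the supremum norm. This map and its first $L$ derivatives should be bounded on $\{1/A\le g\le A\}$ for every $A$.

The efficient influence function of such a parameter is $\psi_f-P_f\psi_f$. By the central limit theorem in Hilbert space, an estimator is efficient at $f$ if it equals $\nu(f)+(\mathbb P_n-P_f)\psi_f+o_P(n^{-1/2})$. For real parameters this expansion is equivalent to efficiency.

For $K=k^d$, divide the cube into $K$ equal cubes. Let $\Pi_K$ be the orthogonal projection in $L_2(\mu)$ onto the functions that are polynomials of degree at most $\lfloor s\rfloor$ on each small cube, for each mark. Its kernel $\Pi_K(z,z')$ is bounded by $CK$ and vanishes unless $z$ and $z'$ lie in the same cell. The projection estimator based on $N$ observations is

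$$g_{K,N}=\frac1N\sum_{i=1}^N\Pi_K(\cdot,X_i).$$

It has expectation $\Pi_Kf$ and integral one. The following facts are standard.

LEMMA 3.1. *For $K\log n\le N\le n$ and $p\ge1$,*

$$\|\Pi_Kf-f\|_\infty\le CK^{-s/d},\qquad E_f\|g_{K,N}-\Pi_Kf\|_\infty^p\le C_p(K\log n/N)^{p/2}.$$

*If $K\to\infty$, then $\|g_{K,n}-\Pi_Kf\|_{(2)}^2\le CK/n$ with probability tending to one, uniformly in $f\in\mathcal P_s$.*

PROOF. By Whitney's inequality [Brudnyi (1970)], $f$ is within $CK^{-s/d}$ of a polynomial of degree $\lfloor s\rfloor$ on each cell, and the $\Pi_K$ are uniformly bounded for the supremum norm. This gives the first bound. For the second, apply Bernstein's inequality to the at most $CK$ coefficients in a cellwise orthonormal basis, whose elements are bounded by $C\sqrt K$.

Finally, with $U_i=\Pi_K(\cdot,X_i)-\Pi_Kf$, the squared norm equals $n^{-2}\sum_{i,j}\langle U_i,U_j\rangle$. The diagonal part is at most $CK/n$. The rest has second moment at most $CK/n^2$, since the covariance operator of $U_1$ has norm at most $M$ and rank at most $CK$. □

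For $s>d/4$, fix an integer

$$L>\max\{4,\;8s/(4s-d)\}. \tag{3.1}$$

THEOREM 3.1. *Let $s>d/4$ and let $\nu$ be smooth of order $L$. Then there is an estimator $\hat\nu_n$ with*

$$\sup_{f\in\mathcal P_s}\ n\,E_f\big\|\hat\nu_n-\nu(f)-(\mathbb P_n-P_f)\psi_f\big\|^2\to0.$$

PROOF. Let $\omega$ be a smooth function from $\mathbb R$ into a compact subset of $(0,\infty)$, with bounded derivatives, that is the identity on $[1/(2M),2M]$. Replace $\nu(g)$ by $\nu(\omega\circ g)$ and $\psi_g$ by $\omega'(g)\psi_{\omega\circ g}$. This changes nothing near $\mathcal P_s$. So we may assume that $\nu$ is defined for all bounded $g$, and that $\psi$ and its first $L$ derivatives are bounded.

By (3.1) we can choose $\varepsilon$ with

$$\frac1{2L}<\varepsilon<\min\Big\{\frac18,\frac{4s-d}{16s}\Big\}.$$

Take $K\asymp n^{1-4\varepsilon}$ and $m=\lceil n^{1-\varepsilon}\rceil$, and put $g_l=g_{K,lm}$ for $l=1,\dots,L$. Lemma 3.1 yields

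$$\|\Pi_Kf-f\|_\infty^2=o(n^{-1/2}),\qquad E\|g_l-\Pi_Kf\|_\infty^p+E\|g_l-f\|_\infty^p\le C_pn^{-\varepsilon p}. \tag{3.2}$$

Let $w_1,\dots,w_L$ solve the Vandermonde system

$$\sum_lw_l=1,\qquad\sum_lw_l\,l^{-j}=0,\quad j=1,\dots,L-1. \tag{3.3}$$

With $\mathbb P_n'$ the empirical distribution of the last $n-Lm$ observations, define

$$\hat\nu_n=\sum_{l=1}^Lw_l\Big\{\nu(g_l)-\int\psi_{g_l}g_l\,d\mu+\mathbb P_n'\psi_{g_l}\Big\}.$$

Writing $D(g)=\nu(g)+\int\psi_g(f-g)\,d\mu-\nu(f)$, we have

$$\hat\nu_n-\nu(f)-(\mathbb P_n'-P_f)\psi_f=\sum_lw_l(\mathbb P_n'-P_f)(\psi_{g_l}-\psi_f)+\sum_lw_lD(g_l). \tag{3.4}$$

By conditioning on the first $Lm$ observations and using (3.2), the first sum has second moment $O(n^{-1-2\varepsilon})$. Moreover, $E\|(\mathbb P_n'-\mathbb P_n)\psi_f\|^2=O(m/n^2)$. It remains to bound the mean and the variance of the second sum.

The map $D$ is $L$ times differentiable, with $\|D^{(L)}(g)\|\le C(1+\|g-f\|_\infty)$. Expand $D(g_l)$ around $\Pi_Kf$ up to order $L-1$. By (3.2) the remainder has expected norm $O(n^{-\varepsilon L})=o(n^{-1/2})$. With $N=lm$ and $U_i$ as above, the term of order $j\ge1$ has expectation

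$$\frac{1}{j!\,N^j}\sum_{i_1,\dots,i_j\le N}E\,D^{(j)}(\Pi_Kf)[U_{i_1},\dots,U_{i_j}].$$

Group the indices according to their pattern of coincidences. A pattern with $b$ distinct indices occurs $N(N-1)\cdots(N-b+1)$ times, and its expectation does not depend on $N$. The pattern with $b=j$ contributes zero, because $EU_i=0$. The displayed expression is therefore a polynomial in $1/l$ of degree less than $L$ without constant term, and it is annihilated by (3.3). Since $\|D(g)\|\le C\|g-f\|_\infty^2$, we conclude from (3.2) that

$$\sum_lw_lED(g_l)=D(\Pi_Kf)+o(n^{-1/2})=o(n^{-1/2}).$$

For the variance, the symmetry of the second derivative of $\nu$ gives

$$D'(g)h=\int\psi_g'[h]\,(f-g)\,d\mu=\int\psi_g'[f-g]\,h\,d\mu,$$

whence

$$\|D'(g)h\|\le C\|g-f\|_\infty\|h\|_{(1)}. \tag{3.5}$$

Replacing one observation by an independent copy changes $g_l$ by at most $C/m$ in $L_1(\mu)$. By (3.5), (3.2) and the Efron–Stein inequality, applied coordinatewise in $\mathcal H$,

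$$E\|D(g_l)-ED(g_l)\|^2\le C\,m\cdot m^{-2}n^{-2\varepsilon}=O(n^{-1-\varepsilon}).$$

All these bounds are uniform in $f$. □

Note that (3.5) is what allows $K$ to be almost as large as $n$. A bound in terms of $\|h\|_\infty$ would not suffice.

The estimator $\hat\nu_n$ is not a substitution estimator. Theorem 2.1 converts it into one, and in the present model it does so uniformly.

THEOREM 3.2. *Let $s>d/4$ and let $\nu_1,\nu_2,\dots$ be smooth of order $L$. There is an estimator $\hat f_n$ with values in $\mathcal P_s$ such that, for every $j$,*

$$\sqrt n\,\big\|\nu_j(\hat f_n)-\nu_j(f)-(\mathbb P_n-P_f)\psi_{j,f}\big\|\to0$$

*in probability, and $\|\hat f_n-f\|_{(2)}\le Cn^{-s/(2s+d)}$ with probability tending to one. Both statements hold uniformly in $f\in\mathcal P_s(M')$ for every $M'\in(1,M)$, and hence at every $f\in\mathcal P_s$.*

PROOF. Use the construction of Theorem 2.1.B with the estimators of Theorem 3.1, the $L_2(\mu)$-distance, and the preliminary estimator $g_{K,n}$ with $K\asymp n^{d/(2s+d)}$. By Lemma 3.1 we may take $\eta_n=Cn^{-s/(2s+d)}$.

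It suffices to show that $\Delta_n^*\to0$ in probability under any sequence $f_n\in\mathcal P_s(M')$. By compactness we may assume that $f_n\to f$ uniformly. With $\nu=(\nu_1,\dots,\nu_J)$, Theorem 3.1 and the continuity of $\psi$ give

$$Z_n=\sqrt n(\hat\nu_n-\nu(f_n))=Z_n'+o_P(1),\qquad Z_n'=\sqrt n(\mathbb P_n-P_{f_n})\psi_f.$$

For every orthogonal projection $Q$ we have $E\|QZ_n'\|^2\le M\int\|Q\psi_f\|^2d\mu$. Taking projections of finite codimension that decrease to zero, we see that $Z_n'$ is tight.

Let $R$ be the closure of the set of all $\int\psi_fh\,d\mu$ with $h$ smooth and $\int h\,d\mu=0$. If $b\perp R$, then $\langle b,\psi_f\rangle$ is a.e. constant, so $\langle b,Z_n'\rangle=0$ a.s. Thus $Z_n'\in R$ a.s., and (2.2) holds. For each such $h$, the densities $f_n+h/\sqrt n$ belong to $\mathcal P_s(M)$ for large $n$. They satisfy (2.3) with $f_n$ in place of $P$ and with limit $\int\psi_fh\,d\mu$. The last paragraph of the proof of Theorem 2.1 now applies. □

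**4. Substitution estimators for integral functionals.** In (1.2), let $f(x)$ stand for the vector $(f(x,1),\dots,f(x,r))$. For $t\ge0$, let $\Phi_t$ consist of the measurable functions $\varphi(x,u)$ on $[0,1]^d\times(0,\infty)^r$ that are infinitely differentiable in $u$ and satisfy

$$\sup_{u\in A}\|\partial_u^\gamma\varphi(\cdot,u)\|_t<\infty$$

for every compact set $A$ and every multi-index $\gamma$. A subset of $\Phi_t$ is called bounded if each of these seminorms is bounded on it. Every $T_\varphi$ is smooth of all orders, with

$$\psi_f(x,e)=r\,\frac{\partial\varphi}{\partial u_e}(x,f(x)).$$

THEOREM 4.1. *Let $s>0$ and $t\ge0$.*

A. *There is a density estimator $\hat f_n$ such that $T_\varphi(\hat f_n)$ is efficient for every $\varphi\in\Phi_t$ and at every $f\in\mathcal P_s$ if and only if*

$$s>d/4\qquad\text{and}\qquad t>\min\{d/2,\;d-s\}.$$

B. *If $s>d/4$, then one estimator serves all $t>d/2$. It takes its values in $\mathcal P_s$ and attains the minimax rate $n^{-s/(2s+d)}$ in $L_2(\mu)$. For every $M'\in(1,M)$ and every bounded $\Phi\subset\Phi_t$,*

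$$\sup_{\varphi\in\Phi}\sqrt n\,\big|T_\varphi(\hat f_n)-T_\varphi(f)-(\mathbb P_n-P_f)\psi_f\big|\to0$$

*in probability, uniformly in $f\in\mathcal P_s(M')$.*

PROOF OF B AND OF SUFFICIENCY IN A. Let $\chi_1,\chi_2,\dots$ be the real trigonometric system on $[0,3M]^r$, ordered by frequency, so that $\|\partial^\gamma\chi_l\|_\infty\le C_\gamma l^{|\gamma|}$. Multiply $\varphi$ by a smooth function of $u$ that has compact support in $(0,3M)^r$ and equals one near $[1/(2M),2M]^r$, and expand in $u$. Integration by parts shows that, near $[1/(2M),2M]^r$,

$$\varphi(x,u)=\sum_lc_l(x)\chi_l(u),\qquad\|c_l\|_t=O(l^{-N})\quad\text{for every }N, \tag{4.1}$$

uniformly over bounded subsets of $\Phi_t$.

Let $\tau>d/2$. Evaluation at $x$ is continuous on the Sobolev space $H^\tau$ of the cube. Its representer $\kappa_x\in H^\tau$ is bounded and Hölder continuous in $x$. In the Hilbert space $\mathcal H$ of square summable sequences in $H^\tau$, define

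$$F(x,u)=\big(l^{-L-3}\chi_l(u)\kappa_x\big)_{l\ge1},\qquad\nu_\tau(g)=\int F(x,g(x))\,dx. \tag{4.2}$$

The derivatives of $F$ in $u$ up to order $L+2$ are bounded, so $\nu_\tau$ is smooth of order $L$. If $t>\tau$, then (4.1) shows that $b_\varphi=(l^{L+3}c_l)_{l\ge1}$ belongs to $\mathcal H$, with norm bounded over bounded subsets of $\Phi_t$. Moreover,

$$T_\varphi(g)=\langle b_\varphi,\nu_\tau(g)\rangle$$

for all $g$ in a neighborhood of $\mathcal P_s$. Part B follows from Theorem 3.2, applied to the parameters $\nu_\tau$ with $\tau=d/2+1/j$, $j=1,2,\dots$.

There remains the case $t\le d/2$, $s+t>d$, in which $s>t$. If $t>0$, we may decrease it slightly and assume that it is not an integer. Take $K\asymp n^p$ with $d/(2s+2t)<p<1/2$. Let $\hat f_n=g_{K,n}$ if this function is positive, and $\hat f_n=1$ otherwise. Lemma 3.1 gives $\|\hat f_n-f\|_\infty^2=o_P(n^{-1/2})$. Hence

$$T_\varphi(\hat f_n)-T_\varphi(f)=(\mathbb P_n-P_f)\Pi_K\psi_f-\int(\psi_f-\Pi_K\psi_f)(f-\Pi_Kf)\,d\mu+o_P(n^{-1/2}). \tag{4.3}$$

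Since $\Pi_K\psi_f\to\psi_f$ in $L_2(\mu)$, we may delete $\Pi_K$ from the first term. By (4.1) we have $\|\psi_f\|_t<\infty$, because the Hölder norms of $(\partial\chi_l/\partial u_e)\circ f$ grow at most polynomially in $l$. The integral in (4.3) is therefore $O(K^{-(s+t)/d})=o(n^{-1/2})$. □

Necessity follows from Propositions 5.1 and 5.2 below.

COROLLARY 4.1. *There is a density estimator that is efficient by substitution for all smooth parameters, at every $f\in\mathcal P_s$, if and only if $s>d$.*

PROOF. With $t=0$, the argument around (4.3) applies to every parameter that is smooth of order 1. Conversely, all $T_\varphi$ with $\varphi\in\Phi_0$ are smooth. □

REMARK 4.1. For $s<d/2$, the last term in (1.1) cannot be made negligible throughout the model. The estimator of Theorem 4.1.B compensates for it: the linear term in (1.1) has a bias that cancels it, and the corresponding cancellation takes place for all integrands at once.

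REMARK 4.2. Minimization of (2.1) over $\mathcal P_s$ is not a convex problem. For a single $\nu_\tau$ it can be made one, if we ask only for a density rather than for a member of $\mathcal P_s$.

Refine the cells of the preliminary estimator into cubes of side of order $n^{-A}$, and take a grid of the same mesh in $[1/M,M]^r$. To each family $\pi$ of probability vectors on the grid, one for each cube, associate a step function $g_\pi$ that takes each grid value on the corresponding fraction of the cube. Then $\int g_\pi\,d\mu$ is linear in $\pi$. For large $A$, so are $\nu_\tau(g_\pi)$ and the squared $L_2$-distance from $g_\pi$ to the preliminary estimator, up to errors $o(1/n)$. Every member of $\mathcal P_s$ is within $o(1/n)$ of some $g_\pi$ with integral one, obtained by splitting its cube averages between neighboring grid points. The minimization may thus be replaced by a convex quadratic program with polynomially many variables.

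REMARK 4.3. Our construction uses the values of $s$ and $M$, and the order $L$ in (3.1) tends to infinity as $s\downarrow d/4$. We make no claim that this order is minimal.

**5. The limits of substitution.** The results of this section concern efficiency at each fixed density and for each fixed functional, without any uniformity. Only linear and quadratic functionals are used, so we admit all estimators with values in $L_2(\mu)$.

Let $b$ be a smooth function with compact support in $(0,1)^d$, with $\int b=0$ and $\int b^2=1$. Take integers $k_j$ with $k_{j+1}\ge2k_j$, and put $K_j=k_j^d$. Let $b_{j,1},\dots,b_{j,K_j}$ be the functions $b(k_jx-z)$, $z\in\{0,\dots,k_j-1\}^d$, viewed as functions on $\mathcal X$. They have disjoint supports and $\|b_{j,i}\|_{(2)}^2=1/K_j$. For signs $\sigma_{j,i}$, put $W_j=\sum_i\sigma_{j,i}b_{j,i}$, so that $\|W_j\|_{(2)}=1$. Since $|\Delta_y^qW_j|\le C\min\{1,k_j|y|\}^q$, summation of two geometric series gives, for $\beta>0$,

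$$\Big\|\sum_j\theta_jW_j\Big\|_\beta\le C_\beta\qquad\text{whenever }|\theta_j|\le k_j^{-\beta}. \tag{5.1}$$

For $\alpha\ge s$ and $\xi_j\in\{0,1\}$, define

$$f=1+\sum_j\xi_j\delta_jW_j,\qquad\delta_j=ck_j^{-\alpha}. \tag{5.2}$$

By (5.1) we can fix $c\in(0,1/6]$ such that all these functions belong to $\mathcal P_s$ and exceed $1/2$. Let $f_j$ be (5.2) with the sum stopped at $j$. We let $k_j$ increase so fast that, uniformly in the signs and in $\xi$,

$$K_j^3\|f-f_j\|_\infty\to0. \tag{5.3}$$

The signs will be independent and symmetric. In the proofs below, probabilities and the symbol $o_P$ refer to the joint distribution of $f$ and the sample. We shall use two observations. First, convergence in probability for every fixed choice of the signs and of $\xi$ implies convergence in this joint sense, by dominated convergence. Second, for samples of size $n\le K_j^3$, sampling from $f_j$ instead of $f$ changes all probabilities by $o(1)$, by (5.3). We call the latter the *truncated experiment*.

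The first proposition is known in essence [Bickel and Ritov (1988), Birgé and Massart (1995)]. We include the proof because we need a pointwise version that covers the boundary.

PROPOSITION 5.1. *If $s\le d/4$, no estimator of $\int f^2d\mu$ is efficient at every $f\in\mathcal P_s$.*

PROOF. Take $\alpha=d/4$ and $n=K_j$, and let the $\xi_j$ be independent and uniform on $\{0,1\}$. An efficient estimator satisfies $\hat T_n=2\mathbb P_nf-\|f\|_{(2)}^2+o_P(n^{-1/2})$. Hence

$$\begin{aligned}S_j&=\sqrt n\big(\hat T_n-2\mathbb P_nf_{j-1}+\|f_{j-1}\|_{(2)}^2\big)\\&=\sqrt n\,\|f-f_{j-1}\|_{(2)}^2+2\sqrt n(\mathbb P_n-P_f)(f-f_{j-1})+o_P(1)=c^2\xi_j+o_P(1).\end{aligned}$$

The same holds in the truncated experiment, and $S_j$ is a function of the sample and $f_{j-1}$ only.

In that experiment, let $Q_0$ and $Q_1$ be the distributions of the sample given $f_{j-1}$ and given $\xi_j=0$ and $\xi_j=1$, respectively. Put $\gamma_i=\delta_j^2\int b_{j,i}^2/f_{j-1}\,d\mu\le2c^2K_j^{-3/2}$. With two independent sets of signs $\sigma,\sigma'$,

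$$\int\Big(\frac{dQ_1}{dQ_0}\Big)^2dQ_0=E\Big(1+\sum_i\sigma_i\sigma_i'\gamma_i\Big)^n\le\prod_i\cosh(n\gamma_i)\le e^{2c^4}.$$

By the Cauchy–Schwarz inequality,

$$\Pr(S_j>c^2/2\mid\xi_j=1)\le e^{c^4}\Pr(S_j>c^2/2\mid\xi_j=0)^{1/2}.$$

The left-hand side tends to one and the right-hand side to zero, a contradiction. □

The condition on $t$ has a different origin. To be accurate for all rough linear functionals, an estimator has to retain the noise in many coefficients. A quadratic functional then detects this noise.

LEMMA 5.1. *In (5.2), let all $\xi_j=1$ and $d/2\le\alpha\le d$. Let $K_j^{2\alpha/d}\le n_j\le K_j^{1+2\alpha/d}$. Then there is no estimator for which both*

$$\|\hat f_{n_j}-f\|_{(2)}^2=o_P(K_j/n_j)\qquad\text{and}\qquad\int W_j(\hat f_{n_j}-f)\,d\mu=o_P(\delta_j) \tag{5.4}$$

*hold along an infinite set of indices $j$.*

PROOF. Suppose (5.4) holds, and drop the index $j$ where possible. The bounds on $n$ read $c\le\delta\sqrt n\le c\sqrt K$, and they imply $n\le K^3$. Let $v$ be the vector with coordinates $v_i=\int b_i(\hat f_n-f_{j-1})\,d\mu$. By (5.3), (5.4) and Bessel's inequality,

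$$\sum_i\sigma_iv_i=\delta+o_P(\delta),\qquad|v|\le K^{-1/2}\|\hat f_n-f_{j-1}\|_{(2)}\le\delta K^{-1/2}+o_P(n^{-1/2}). \tag{5.5}$$

In particular $|v|=o_P(\delta)$. These relations remain true in the truncated experiment, in which we now work.

The likelihood factorizes over the $K$ cubes. So, given the sample and $f_{j-1}$, the signs $\sigma_i$ of level $j$ are independent, with means $m_i$, say, while $v$ is fixed. Condition also on the other signs of level $j$, which does not change $m_i$. Let $p_\pm$ be the density of one observation and $q_\pm$ that of the sample, given $\sigma_i=\pm1$. Then the conditional expectation of $m_i^2$ equals

$$\int\frac{(q_+-q_-)^2}{2(q_++q_-)}\le\int(\sqrt{q_+}-\sqrt{q_-})^2\le n\int(\sqrt{p_+}-\sqrt{p_-})^2\le\frac{2n\delta^2}K,$$

where we used $p_+-p_-=2\delta b_i$ and $p_\pm\ge1/2$. Hence $|m|\le3\delta\sqrt n$ with probability at least $7/9$. On this event (5.5) gives

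$$\sum_im_iv_i\le3\delta^2\sqrt{n/K}+o_P(\delta)\le3c\delta+o_P(\delta)\le\delta/2+o_P(\delta).$$

The sum $\sum_i(\sigma_i-m_i)v_i$ has conditional mean zero and conditional variance at most $|v|^2$, so it is $o_P(\delta)$. This contradicts the first relation in (5.5). □

PROPOSITION 5.2. *Let $0\le t\le\min\{d/2,d-s\}$. For every estimator $\hat f_n$ there are $f\in\mathcal P_s$ and $\varphi\in\Phi_t$, linear or quadratic in $u$, such that $T_\varphi(\hat f_n)$ is not efficient at $f$.*

PROOF. Suppose the contrary. In (5.2), take all $\xi_j=1$ and $\alpha=d-t\ge\max\{s,t,d/2\}$. Then $\|f\|_t<\infty$, so $g\mapsto\int(g^2-2fg)\,d\mu$ is one of our functionals. Its influence function at $f$ vanishes, and its efficiency means

$$\sqrt n\,\|\hat f_n-f\|_{(2)}^2=o_P(1). \tag{5.6}$$

Efficiency for linear functionals means that, whenever $\|a\|_t<\infty$,

$$R_n(a)=\sqrt n\Big\{\int a(\hat f_n-f)\,d\mu-(\mathbb P_n-P_f)a\Big\}\to0 \tag{5.7}$$

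in $P_f$-probability.

If $t>0$, take $n_j=K_j^2$ and $\theta_j=k_j^{-t}$, and let $J$ be the set of all indices. If $t=0$, choose $\varepsilon_n\downarrow0$ such that the left-hand side of (5.6) is at most $\varepsilon_n$ with probability tending to one. Then choose integers $\lambda_j\to\infty$ with $\lambda_j^2\le K_j$ and $\lambda_j\varepsilon_{K_j^2}\to0$. Take $n_j=\lambda_j^2K_j^2$ and $\theta_j=1/\lambda_j$, and let $J$ be an infinite set with $\sum_{j\in J}\theta_j<\infty$.

In both cases $n_j$ satisfies the bounds of Lemma 5.1, and (5.6) gives the first relation in (5.4). Moreover,

$$\theta_j\sqrt{n_j}=c/\delta_j,\qquad\theta_j\to0. \tag{5.8}$$

Let $\zeta_j$ be uniform on $\{0,1\}$, independent of each other and of everything else, and put $a_\zeta=\sum_{j\in J}\zeta_j\theta_jW_j$. Then $\|a_\zeta\|_t<\infty$, by (5.1) if $t>0$ and by summability if $t=0$. So (5.7) gives $R_{n_j}(a_\zeta)=o_P(1)$ in the joint sense. Changing $\zeta_j$ into $1-\zeta_j$ does not affect the joint distribution. Subtracting the two resulting relations, we obtain $R_{n_j}(\theta_jW_j)=o_P(1)$ along $J$.

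As $\sqrt{n_j}(\mathbb P_{n_j}-P_f)W_j=O_P(1)$, (5.8) now gives the second relation in (5.4). This contradicts Lemma 5.1, and completes the proof of Theorem 4.1 as well. □

REMARK 5.1. If $0<t<\min\{d/2,d-s\}$, the estimators $T_\varphi(\hat f_n)$ cannot even all be $\sqrt n$-consistent. Otherwise (5.6) and (5.7) would hold after division by $\log n$. Choose $\alpha$ and $p$ with

$$\max\{s,d/2\}<\alpha<d-t,\qquad2(\alpha+t)/d<p<2,$$

and take $n_j=\lceil K_j^p\rceil$ and $\theta_j=k_j^{-t}$. Then $n_j^{-1/2}\log n_j$ is both $o(K_j/n_j)$ and $o(\theta_j\delta_j)$, and the same argument yields (5.4).

**6. Examples.** Throughout this section $s>d/4$. The first example uses Theorem 4.1, and the other two use the more general results of Sections 2 and 3.

EXAMPLE 6.1 (Entropy, divergences and treatment effects). For $r=1$, the estimator of Theorem 4.1.B is efficient simultaneously for the entropy, for all integrals $\int f^p$, and for the Kullback–Leibler, Hellinger and $\chi^2$ divergences from every positive reference density in $C^t$, $t>d/2$.

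With a binary treatment and a binary outcome as the mark, $r=4$. The average treatment effect with weight function $w\in C^t$ is $T_\varphi$ with

$$\varphi(x,u)=w(x)\Big(\frac{u_{11}}{u_{10}+u_{11}}-\frac{u_{01}}{u_{00}+u_{01}}\Big)\frac{u_{00}+u_{01}+u_{10}+u_{11}}4,$$

where the first index is the treatment. One fitted distribution is efficient for all these effects, and also for the expected conditional variances and covariance. For a single such effect, the estimators of Liu, Mukherjee, Newey and Robins (2017) need no smoothness of the covariate density, but they are not substitution estimators.

EXAMPLE 6.2 (Mutual information). Let $r=1$, and let $A_I$ denote integration over the coordinates outside $I\subset\{1,\dots,d\}$. This operator is symmetric in $L_2(\mu)$ and bounded for the supremum norm. For a smooth function $G$ on $(0,\infty)^q$, the parameter

$$\nu(g)=\int G(A_{I_1}g,\dots,A_{I_q}g)\,d\mu$$

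is smooth of all orders, with $\psi_g=\sum_iA_{I_i}\{\partial_iG(A_{I_1}g,\dots,A_{I_q}g)\}$. Mutual information and conditional mutual information between groups of coordinates are of this form, although they are not of the form (1.2). By Theorem 3.2, countably many such parameters may be added to those in (4.2), and one estimator is efficient for all of them.

EXAMPLE 6.3 (A semiparametric submodel). Let $r=1$ and split the observation into three groups of coordinates, $X=(Y_1,Y_2,Y_3)$. Consider the submodel of $\mathcal P_s$ in which $Y_1$ and $Y_2$ are conditionally independent given $Y_3$. It consists of the fixed points in $\mathcal P_s$ of

$$S(g)=(A_{13}g)(A_{23}g)/A_3g.$$

Since $C^s$ is a Banach algebra, $S(f+\tau h)$ is a path in the submodel for small $\tau$. Its score is $\Gamma(h/f)$, where

$$\Gamma v=E(v\mid Y_1,Y_3)+E(v\mid Y_2,Y_3)-E(v\mid Y_3)$$

is the orthogonal projection onto the tangent space when restricted to mean zero functions.

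If $\nu$ is smooth of order $L$, then so is $\nu\circ S$. Writing $\psi=\psi_{S(g)}$, its gradient is

$$A_{13}(\psi A_{23}g/A_3g)+A_{23}(\psi A_{13}g/A_3g)-A_3(\psi S(g)/A_3g).$$

At a point $f$ of the submodel this equals $\Gamma\psi_f$. Theorem 3.1, applied to $\nu\circ S$, therefore gives an estimator of $\nu$ that is efficient within the submodel. By Theorem 2.1 there is one density estimator that satisfies the conditional independence exactly and is efficient within the submodel for any countable family of smooth parameters.
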